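\documentclass[11pt, reqno]{amsart}

\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Bishop's bound under a Bakry--\'Emery lower bound]{Bishop's volume bound under a Bakry--\'Emery lower bound, and the area of extremal horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20; Secondary 53C21, 53C24, 83C57.}
\keywords{volume comparison, Bakry--\'Emery tensor, geodesic flow, extremal horizon}

\maketitle

\begin{abstract}
We estimate the Riemannian volume of a closed manifold $(N^n,g)$ which carries a vector field $X$ with
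$$\Ric+\tfrac12\mathcal L_Xg-\tfrac1k\,X^\flat\otimes X^\flat\ge (n-1)g.$$
Nothing else is assumed about $X$. We prove that there is an absolute constant $k_0>0$ such that Bishop's inequality $|N|_g\le|\mathbb S^n|$ holds whenever $0<k\le k_0$, with equality only for the unit sphere and $X=0$. For $0<k\le2$, we prove that $|N|_g\le C_0|\mathbb S^n|$ with an absolute constant $C_0$. For $n\ge4$ and large $k$, the volume is unbounded.

The value $k=2$ occurs in the near-horizon Einstein equation. It follows that the area of an extremal vacuum horizon with positive cosmological constant is at most $C_0$ times the area of the Nariai horizon, in every dimension and for any rotation. The proofs average a Jacobian estimate over the geodesic flow by means of a borderline exponential inequality on the line.
\end{abstract}

\section{Introduction}

By Bishop's theorem, a closed connected Riemannian manifold $(N^n,g)$ with $\Ric\ge(n-1)g$ has volume $|N|_g$ at most that of the unit sphere $\mathbb S^n$. In many situations the tensor which is bounded below is instead the Bakry--\'Emery tensor
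$$
\Ric_X^k=\Ric+\frac12\mathcal L_Xg-\frac1k\,X^\flat\otimes X^\flat,
$$
where $X$ is a smooth vector field and $k>0$. Myers' theorem survives this change with no restriction on $X$ \cite{Qian,Limoncu}. One is led to ask whether Bishop's theorem survives as well: does $\Ric_X^k\ge(n-1)g$ by itself bound $|N|_g$?

When $X=\nabla f$, there is a well-developed comparison theory for the weighted measure $e^{-f}d\mathrm{vol}_g$, due to Qian \cite{Qian}, Lott \cite{Lott}, Wei and Wylie \cite{WeiWylie} and others. To deduce from it a bound for the Riemannian volume, one has to control the oscillation of $f$. For general vector fields, Zhang and Zhu \cite{ZhangZhu} and Galloway, Khuri and Woolgar \cite{GKW} obtained volume comparison theorems which involve bounds on $X$. On the other hand, singular spaces show that there is a real obstruction. The Grushin-type examples of Pan and Wei \cite{PanWei} and Pan \cite{Pan} have a lower Bakry--\'Emery bound with large $k$, and contain bounded regions of infinite Riemannian volume.

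The question has a concrete meaning in general relativity. Let $N^n$ be a closed cross-section of an extremal (that is, degenerate) Killing horizon in an $(n+2)$-dimensional spacetime whose Ricci tensor is $\Lambda$ times the metric. The induced metric and the rotation field $X$ satisfy the near-horizon equation \cite{KunduriLucietti}
\begin{equation}\label{eq:horizon}
\Ric_X^2=\Lambda g.
\end{equation}
Suppose that $\Lambda>0$. The simplest solution is the Nariai horizon, a round sphere of radius $\sqrt{(n-1)/\Lambda}$ with $X=0$. The cosmological constant is expected to limit the area of a horizon; see \cite{HSN} for four spacetime dimensions and \cite{Bousso} for the proposed entropy bound by the area of the de Sitter horizon. For $n=2$, an area bound follows from \eqref{eq:horizon} and the Gauss--Bonnet theorem. For $n\ge3$, equation \eqref{eq:horizon} has been used to restrict the topology of $N$ \cite{KhuriWoolgar,KWW}. To our knowledge it has remained open whether the area of a rotating extremal horizon is then bounded in terms of $\Lambda$ and $n$.

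We answer both questions. Our first result says that for small $k$, Bishop's theorem holds exactly as it stands.

\begin{theorem}[Theorem~\ref{thm:sharp}]\label{thm:intro-sharp}
There is an absolute constant $k_0>0$ with the following property. Let $(N^n,g)$ be a closed connected manifold, $n\ge2$, and suppose that $\Ric_X^k\ge(n-1)g$ for some vector field $X$ and some $0<k\le k_0$. Then
$$|N|_g\le|\mathbb S^n|.$$
Equality holds if and only if $X=0$ and $(N,g)$ is the unit sphere.
\end{theorem}

The field $X$ need not be a gradient, and no bound on its size or its derivatives is required. The theorem may be compared with that of Antonelli and Xu \cite{AntonelliXu}, who proved Bishop's bound when $\lambda_1(-\gamma\Delta+\rho)\ge n-1$, where $\rho$ is the least Ricci eigenvalue and $0\le\gamma\le\frac{n-1}{n-2}$. Our hypothesis gives a spectral inequality of a different kind, a one-dimensional one along each geodesic.

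Up to the value of $k$ in \eqref{eq:horizon}, we lose only a factor which is independent of the dimension.

\begin{theorem}[Theorem~\ref{thm:absolute}]\label{thm:intro-absolute}
There is an absolute constant $C_0$ such that every closed connected $(N^n,g)$, $n\ge2$, with $\Ric_X^k\ge(n-1)g$ for some $X$ and some $0<k\le2$ satisfies
$$|N|_g\le C_0|\mathbb S^n|.$$
\end{theorem}

\begin{theorem}[Corollary~\ref{cor:horizon}]\label{thm:intro-horizon}
A closed connected solution of \eqref{eq:horizon} with $\Lambda>0$ has area at most $C_0$ times that of the Nariai horizon of the same dimension.
\end{theorem}

Some restriction on $k$ is needed, even for smooth metrics on spheres.

\begin{theorem}[Proposition~\ref{prop:example}]\label{thm:intro-example}
For $n\ge4$ and $k\ge4n(n+1)$, there are metrics $g$ and gradient fields $X$ on $\mathbb S^n$ with $\Ric_X^k\ge(n-1)g$ and arbitrarily large volume.
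\end{theorem}

\begin{remark}
We do not determine the best values of $k_0$ and $C_0$. In particular, Theorem~\ref{thm:intro-horizon} gives the de Sitter area bound for extremal horizons only up to an absolute constant. Whether it holds with constant one for rotating horizons is not decided here.
\end{remark}

The proofs have three ingredients. The first is an upper bound for the polar Jacobian by the exponential of a weighted integral of the Ricci curvature, taken from Kwong \cite[Proposition~1]{Kwong}. Under our hypothesis, one integration by parts turns the exponent into a linear term in $X$ minus a quadratic term.

The second is the invariance of the Liouville measure under the geodesic flow. Its use for volume estimates goes back to Green \cite{Green} and Berger \cite{Berger}. It was applied to upper bounds by Brown and Freedman \cite{BrownFreedman} and Kwong \cite{Kwong}. For us, it allows a geodesic segment to be slid along the geodesic which contains it.

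The third ingredient is needed because the exponent has no upper bound on an individual segment. The weight of the quadratic term vanishes at both endpoints, and each endpoint produces a logarithmic divergence. We show in Proposition~\ref{prop:line} that the exponential is nevertheless bounded on average as the segment slides. For $k=2$ each endpoint contributes a singularity of order $\frac12$, so H\"older's inequality just fails. The estimate holds because the energy of $X$ near one endpoint decreases during the sliding, while the energy near the other increases. For the sharp bound we also use that the linear term has mean zero, even after a suitable truncation.

Section~\ref{sec:jacobian} contains the estimates along a single geodesic, and Section~\ref{sec:integral} the exponential inequality. The four theorems are proved in Section~\ref{sec:applications}.

\section{Jacobian estimates along a geodesic}\label{sec:jacobian}

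From now on, $(N^n,g)$ is closed and connected, $m=n-1$, and, except in Subsection~\ref{sec:examples},
\begin{equation}\label{eq:hyp}
\Ric_X^k\ge m\,g.
\end{equation}
If \eqref{eq:hyp} holds for $k$, then it holds for every larger $k$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

Surfaces can be dealt with at once, for all $k$.

\begin{lemma}\label{lem:surface}
If $n=2$, then $|N|_g\le4\pi$, with equality if and only if $X=0$ and $N$ is the unit sphere.
\end{lemma}

\begin{proof}
The trace of \eqref{eq:hyp} is $2K+\operatorname{div}X-|X|^2/k\ge2$, where $K$ is the Gauss curvature. Integration gives
$$|N|_g+\frac1{2k}\int_N|X|^2\le2\pi\chi(N)\le4\pi.$$
If $|N|_g=4\pi$, then $X=0$, $\chi(N)=2$ and $K\equiv1$. The converse is clear.
\end{proof}

We therefore assume that $m\ge2$. Put $I_m=\int_0^\pi\sin^m t\,dt$. Then
\begin{equation}\label{eq:Im}
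I_{m-1}\le I_{m-2}=\frac m{m-1}I_m\le2I_m,
\qquad
x^m\le Cx^2I_m\quad\text{for }0\le x\le\tfrac12.
\end{equation}
The last inequality holds because $I_m\ge\int_0^\pi\sin^mt\,|\cos t|\,dt=\frac2{m+1}$.

Let $SN$ be the unit tangent bundle, $\varphi_t$ the geodesic flow and $\mu$ the Liouville measure, normalized to have mass one. The measure $\mu$ is invariant under $\varphi_t$ and under the flip $z=(p,v)\mapsto-z=(p,-v)$; see \cite{Paternain}. For $z\in SN$, write $\gamma_z$ for the geodesic with initial vector $z$, $t_c(z)$ for its cut time and $F_z(t)$ for the Jacobian of geodesic polar coordinates along it. Define
$$
Y(z)=\frac1{I_m}\int_0^{t_c(z)}F_z(\ell)\,d\ell.
$$
We compute $|N|_g$ in polar coordinates about a point and average over the point. Since $|\mathbb S^n|=I_m|\mathbb S^{n-1}|$, this gives
\begin{equation}\label{eq:polar}
\frac{|N|_g}{|\mathbb S^n|}=\int_{SN}Y\,d\mu.
\end{equation}

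Let $\xi(p,v)=-\langle X(p),v\rangle$ and $\xi_z(t)=\xi(\varphi_tz)$. Since $\frac12(\mathcal L_Xg)(\gamma_z',\gamma_z')=-\xi_z'$, the hypothesis \eqref{eq:hyp} reads
\begin{equation}\label{eq:along}
\Ric(\gamma_z',\gamma_z')\ge m+\xi_z'+\frac{\xi_z^2}k.
\end{equation}
The next lemma is the weighted Myers theorem \cite{Qian,Limoncu}.

\begin{lemma}\label{lem:myers}
We have $t_c(z)\le\pi\sqrt{1+k/m}$. In particular, $t_c(z)<5$ if $k\le2$.
\end{lemma}

\begin{proof}
Let $\ell=t_c(z)$ and $\psi(t)=\sin(\pi t/\ell)$. The second variation formula and \eqref{eq:along} give
$$
m\int_0^\ell\psi'^2\ge\int_0^\ell\Big(m\psi^2-2\xi_z\psi\psi'+\frac{\xi_z^2\psi^2}k\Big)\ge m\int_0^\ell\psi^2-k\int_0^\ell\psi'^2.
$$
Hence $(m+k)\pi^2/\ell^2\ge m$.
\end{proof}

For $0<\theta<\pi$, define
$$
g_\theta(u)=\frac{\sin(\theta u)\sin(\theta(1-u))}{\theta\sin\theta},\qquad0\le u\le1,
$$
so that $g_\theta'(u)=\sin(\theta(1-2u))/\sin\theta$.

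\begin{proposition}\label{prop:jacobian}
Fix $\theta_0\in[\frac\pi2,\pi)$. For $\ell>0$, put
$$
\theta=\min\{\ell,\theta_0\},\qquad G(t)=\ell\,g_\theta(t/\ell),\qquad
P_\ell(z)=\int_0^\ell G'\xi_z\,dt,\qquad Q_\ell(z)=\int_0^\ell G\xi_z^2\,dt.
$$
Then, for $0<\ell<t_c(z)$,
\begin{equation}\label{eq:jacobian}
F_z(\ell)\le\sin^m\theta\,\exp\Big(P_\ell(z)-\frac{Q_\ell(z)}k\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda=\theta/\ell\le1$. We start from the inequality
\begin{equation}\label{eq:kwong}
\log F_z(\ell)\le m\log\frac{\sin\theta}\lambda-\int_0^\ell G\,\big(\Ric(\gamma_z',\gamma_z')-m\lambda^2\big)\,dt
\end{equation}
of \cite[Proposition~1]{Kwong}, whose proof we recall. The function $H=(\log F_z)'$ satisfies $H'+H^2/m+\Ric(\gamma_z',\gamma_z')\le0$. With $s(t)=\sin\lambda t$ and $h=H-ms'/s$, this implies
$$(s^2h)'\le-s^2\big(\Ric(\gamma_z',\gamma_z')-m\lambda^2\big).$$
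We have $h(t)=O(t)$ and $F_z(t)/(s(t)/\lambda)^m\to1$ as $t\to0$. Two integrations give \eqref{eq:kwong}, because $s(t)^2\int_t^\ell s^{-2}=G(t)$.

Now insert \eqref{eq:along} and integrate the term $G\xi_z'$ by parts, using $G(0)=G(\ell)=0$. As $\int_0^\ell G=(1-\theta\cot\theta)/(2\lambda^2)$, we find
$$
\log F_z(\ell)\le m\log\sin\theta+\frac m2\Big[\log\lambda^{-2}-(\lambda^{-2}-1)(1-\theta\cot\theta)\Big]+P_\ell-\frac{Q_\ell}k.
$$
If $\ell\le\theta_0$, then $\lambda=1$ and the bracket vanishes. Otherwise $\theta\ge\frac\pi2$, so $1-\theta\cot\theta\ge1$, and the bracket is nonpositive.
\end{proof}

Note that the exponent in \eqref{eq:jacobian} does not involve the dimension.

\section{An exponential inequality for sliding segments}\label{sec:integral}

For $k=2$, maximizing the integrand of $P_\ell-Q_\ell/k$ pointwise leads to $\frac12\int_0^1g_\theta'^2/g_\theta$, which diverges at both ends. The following proposition replaces the missing pointwise bound.

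\begin{proposition}\label{prop:line}
For each $\theta_0\in[\frac\pi2,\pi)$ there are $a\in(0,\frac1{16}]$ and $A<\infty$, depending only on $\theta_0$, with the following property. Let $0<\theta\le\theta_0$, let $\zeta\colon\mathbb R\to\mathbb R$ be continuous, and put
$$
\Phi(s)=\int_0^1\Big(g_\theta'(u)\zeta(s+u)-\frac12g_\theta(u)\zeta(s+u)^2\Big)\,du.
$$
Then
$$\frac1a\int_0^ae^{\Phi(s)}\,ds\le A.$$
\end{proposition}

\begin{proof}
Let $B=2\theta_0/\sin\theta_0\ge\pi$ and $a=1/(8B)$. In this proof $A_1,A_2,\dots$ depend only on $B$. We have
$$
g_\theta(0)=0,\quad g_\theta'(0)=1,\quad|g_\theta''|\le B,\quad g_\theta(1-u)=g_\theta(u),\quad g_\theta(u)\ge\frac2B\,u(1-u).
$$
The last inequality follows from $\sin(\theta u)\ge u\sin\theta$.

\emph{Step 1. Separating the two ends.} Let $0\le s\le a$ and write $t=s+u$. We divide $[s,1+s]$ into $[s,2a]$, $[2a,1-a]$ and $[1-a,1+s]$.

On the middle interval $a\le u\le1-a$, so the integrand is at most $g_\theta'^2/(2g_\theta)\le A_1$. On the first interval $0\le u\le2a$. There $|g_\theta'|\le1+Bu$, $g_\theta\ge u-\frac12Bu^2$ and $Bu|\zeta|\le\frac14Bu^2\zeta^2+B$. The integrand is thus at most
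$$|\zeta|-\tfrac12w(u)\zeta^2+B,\qquad\text{where }w(u)=u-Bu^2.$$
Observe that $w\ge0$ and $w'\ge\frac12$ on $[0,2a]$. Define
$$
U(s)=\int_s^{2a}\Big(|\zeta(t)|-\frac12w(t-s)\zeta(t)^2\Big)\,dt,\qquad E(s)=1+\int_s^{2a}\zeta^2\,dt.
$$
Let $U^*$ and $E^*$ be the same functions for $\zeta^*(t)=\zeta(1+a-t)$. The reflection $t\mapsto1+a-t$ takes the third interval to $[a-s,2a]$. By the symmetry of $g_\theta$,
\begin{equation}\label{eq:split}
\Phi(s)\le A_2+U(s)+U^*(a-s).
\end{equation}

\emph{Step 2. Two estimates for $U$.} We claim that for $0\le s\le s'\le a$,
\begin{align}
U(s)&\le\tfrac12\log E(s)+2,\label{eq:U1}\\
U(s)&\le U(s')-\tfrac14(s'-s)\big(E(s')-1\big)+\sqrt{(s'-s)E(s)}.\label{eq:U2}
\end{align}
For \eqref{eq:U1}, put $\sigma=1/E(s)$. Then
$$
|\zeta|-\frac12w\zeta^2\le\frac1{2(w+\sigma)}+\frac\sigma2\zeta^2,
\qquad
\frac1{w(u)+\sigma}\le\frac1{(u+\sigma)(1-Bu)}\le\frac1{u+\sigma}+2B.
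$$
Integration gives $U(s)\le\frac12\log(1+2aE(s))+\frac14+\frac12$, which implies \eqref{eq:U1}.

For \eqref{eq:U2}, bound the integral over $[s,s']$ by $\int_s^{s'}|\zeta|$ and apply the Cauchy--Schwarz inequality. On $[s',2a]$, use $w(t-s)\ge w(t-s')+\frac12(s'-s)$.

\emph{Step 3. Dyadic decomposition.} The function $E$ is continuous and nonincreasing. For integers $j\ge0$, let
$$S_j=\{s\in[0,a]:2^j\le E(s)<2^{j+1}\}.$$
If this interval is nonempty, let $s_j$ be its supremum, so that $2^j\le E(s_j)\le2^{j+1}$. For $s\in S_j$, put $x=2^j(s_j-s)$. Using \eqref{eq:U2} with $s'=s_j$, and then \eqref{eq:U1} at $s_j$, we get
$$
U(s)\le\frac j2\log2+3-\frac x4+\sqrt{2x}\le\frac j2\log2+7-\frac x8.
$$
Consequently
\begin{equation}\label{eq:dyadic}
\sup_{S_j}e^U\le C2^{j/2},\qquad\int_{S_j}e^U\,ds\le C2^{-j/2}.
\end{equation}
The same bounds hold for $e^{U^*(a-s)}$ on the intervals
$$S_i^*=\{s\in[0,a]:2^i\le E^*(a-s)<2^{i+1}\}.$$
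On $S_j\cap S_i^*$, use the integral bound for the factor with the larger index and the supremum bound for the other factor. This gives
$$
\int_{S_j\cap S_i^*}e^{U(s)+U^*(a-s)}\,ds\le C2^{-|i-j|/2}.
$$

As $s$ increases, the index $j$ is nonincreasing and the index $i$ is nondecreasing. Therefore distinct pairs $(i,j)$ with $S_j\cap S_i^*\ne\emptyset$ have distinct differences $i-j$. Summing over these pairs and using \eqref{eq:split},
$$
\int_0^ae^{\Phi(s)}\,ds\le Ce^{A_2}\sum_{\nu\in\mathbb Z}2^{-|\nu|/2}.\qedhere
$$
\end{proof}

We next transfer this inequality to the geodesic flow. The sharp bound will require a version which is localized to a subset of $SN$.

\begin{corollary}\label{cor:flow}
Let $\theta_0$ and $G$ be as in Proposition~\ref{prop:jacobian}, with $0<\ell\le5$. For a continuous function $\zeta$ on $SN$, put
$$
W(z)=\exp\int_0^\ell\Big(G'(t)\zeta(\varphi_tz)-\frac12G(t)\zeta(\varphi_tz)^2\Big)\,dt.
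$$
Let $\mathcal B,\mathcal B^*\subset SN$ be Borel sets such that $\varphi_t^{-1}(\mathcal B)\subset\mathcal B^*$ for all $t\in[0,1]$. Then
$$\int_{\mathcal B}W\,d\mu\le A(\theta_0)\,\mu(\mathcal B^*).$$
In particular, $\int_{SN}W\,d\mu\le A(\theta_0)$.
\end{corollary}

\begin{proof}
Fix $z$ and apply Proposition~\ref{prop:line} to $u\mapsto\ell\,\zeta(\varphi_{\ell u}z)$. For this function, $e^{\Phi(s)}=W(\varphi_{\ell s}z)$. By the invariance of $\mu$,
$$
\int_{\mathcal B}W\,d\mu=\int_{SN}\frac1a\int_0^a(\mathbf 1_{\mathcal B}W)(\varphi_{\ell s}z)\,ds\,d\mu(z).
$$
The inner average is at most $A(\theta_0)$. Since $\ell a<1$, it vanishes for $z\notin\mathcal B^*$.
\end{proof}

\section{Volume and area bounds}\label{sec:applications}

\subsection{A dimension-free volume bound}

\begin{theorem}\label{thm:absolute}
There is an absolute constant $C_0$ such that \eqref{eq:hyp} with $0<k\le2$ implies $|N|_g\le C_0|\mathbb S^n|$.
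\end{theorem}

\begin{proof}
We may take $k=2$ and, by Lemma~\ref{lem:surface}, $m\ge2$. Choose $\theta_0=5\pi/6$, so that $\sin\theta_0=\frac12$. Equation \eqref{eq:polar}, Lemma~\ref{lem:myers} and Proposition~\ref{prop:jacobian} give
$$
\frac{|N|_g}{|\mathbb S^n|}\le\frac1{I_m}\int_0^5\sin^m\big(\min\{\ell,\theta_0\}\big)\int_{SN}e^{P_\ell-Q_\ell/2}\,d\mu\,d\ell.
$$
By Corollary~\ref{cor:flow} with $\zeta=\xi$, the inner integral is at most $A(\theta_0)$. Hence
$$
\frac{|N|_g}{|\mathbb S^n|}\le A(\theta_0)\Big(1+\frac{5\cdot2^{-m}}{I_m}\Big),
$$
and the right side is bounded independently of $m$ by \eqref{eq:Im}.
\end{proof}

\subsection{The area of extremal horizons}

\begin{corollary}\label{cor:horizon}
Let $(N^n,g)$ be closed and connected, $n\ge2$, and suppose that $\Ric_X^2\ge\Lambda g$ with $\Lambda>0$. Then
$$
|N|_g\le C_0\Big(\frac{n-1}\Lambda\Big)^{n/2}|\mathbb S^n|.
$$
\end{corollary}

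\begin{proof}
The tensor $\Ric_X^2$ does not change if $g$ is multiplied by a constant and the one-form $X^\flat$ is kept fixed. Apply Theorem~\ref{thm:absolute} to $\frac\Lambda{n-1}g$.
\end{proof}

Since only an inequality is assumed, the corollary also covers matter fields which add a nonnegative tensor to the right side of \eqref{eq:horizon}.

\begin{remark}
For vacuum horizons with $X$ a gradient there is a direct argument. Write $X=-2\nabla\log f$. Then $\kappa=f\Delta f+|\nabla f|^2+\Lambda f^2$ is constant, and the warped product of $N$ with a two-sphere of curvature $\kappa$, with warping function $f$, is Einstein \cite{KimKim}. Integration gives $\kappa|N|_g=\Lambda\int_Nf^2$, so the warped product has volume $4\pi|N|_g/\Lambda$, and Bishop's theorem applies to it. This construction is not available for a general $X$.
\end{remark}

\subsection{The sharp volume bound}

We measure the size of $X$ by the truncated energy
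$$
q(z)=\min\Big\{1,\ \frac1k\int_{1/2}^1\xi_z^2\,dt\Big\},\qquad\mathcal E=\int_{SN}q\,d\mu.
$$
Note that $\mathcal E=0$ if and only if $X=0$. The function $\min\{1,\cdot\}$ is subadditive and $\mu$ is invariant. Hence, for every interval $J$ whose length $|J|$ is an integer,
\begin{equation}\label{eq:windows}
\int_{SN}\min\Big\{1,\ \frac1k\int_J\xi_z^2\,dt\Big\}\,d\mu(z)\le2|J|\,\mathcal E.
\end{equation}

\begin{theorem}\label{thm:sharp}
There are absolute constants $k_0,c_0>0$ such that if $n\ge3$ and \eqref{eq:hyp} holds with $0<k\le k_0$, then
\begin{equation}\label{eq:sharp}
\frac{|N|_g}{|\mathbb S^n|}\le1-c_0\,\mathcal E.
\end{equation}
Consequently, for all $n\ge2$ and $0<k\le k_0$, we have $|N|_g\le|\mathbb S^n|$, with equality if and only if $X=0$ and $N$ is the unit sphere.
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{eq:sharp}, the equality case of Bishop's theorem and Lemma~\ref{lem:surface}. To prove \eqref{eq:sharp}, assume that $m\ge2$ and $k\le\frac14$.

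\emph{Step 1. The gain from the quadratic term.} Suppose that $\theta_0\ge\frac{3\pi}4$ and $\ell\in[\frac\pi2,\frac{3\pi}4]$. For $\frac12\le t\le1$,
$$G(t)=\frac{\sin t\,\sin(\ell-t)}{\sin\ell}\ge\sin^2\tfrac12>\tfrac15.$$
Thus $Q_\ell/k\ge q/5$ for these $\ell$, while $Q_\ell\ge0$ for all $\ell$. We record that
\begin{equation}\label{eq:gain}
e^{-Q_\ell/k}\le e^{-Q_\ell/2k}\le1-\frac q{20}\,\mathbf 1_{[\pi/2,\,3\pi/4]}(\ell),
\qquad
\int_{\pi/2}^{3\pi/4}\sin^m\ell\,d\ell\ge\frac{I_m}4.
\end{equation}

\emph{Step 2. A linear term with mean zero.} Define
$$
\widetilde\xi(z)=
\begin{cases}
\xi(z),&\text{if }\int_{-5}^5\xi_z^2\,dt\le k,\\
0,&\text{otherwise},
\end{cases}
$$
and
$$
L(z)=\frac1{I_m}\int_0^\pi\sin^{m-1}\ell\int_0^\ell\sin(\ell-2t)\,\widetilde\xi(\varphi_tz)\,dt\,d\ell.
$$
Since $\xi_{-z}(t)=-\xi_z(-t)$, the function $\widetilde\xi$ is odd under the flip. It therefore has mean zero, and so does $\widetilde\xi\circ\varphi_t$ for each $t$.

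Moreover, $\int_0^5\widetilde\xi(\varphi_tz)^2\,dt\le k$ for every $z$. Indeed, if the integrand is nonzero at some $t\in[0,5]$, then $\int_{t-5}^{t+5}\xi_z^2\le k$, and $[t-5,t+5]$ contains $[0,5]$. With \eqref{eq:Im} and the Cauchy--Schwarz inequality, we conclude that
\begin{equation}\label{eq:L}
\int_{SN}L\,d\mu=0,\qquad|L|\le4\sqrt k.
\end{equation}

Let
$$
\mathcal B=\Big\{z:\int_{-5}^{10}\xi_z^2\,dt>k\Big\},\qquad\mathcal B^*=\Big\{z:\int_{-5}^{11}\xi_z^2\,dt>k\Big\}.
$$
These sets satisfy the assumption of Corollary~\ref{cor:flow}. By \eqref{eq:windows},
\begin{equation}\label{eq:bad}
\mu(\mathcal B)\le\mu(\mathcal B^*)\le32\,\mathcal E,
\qquad
\int_{SN\setminus\mathcal B}\int_0^5\xi_z^2\,dt\,d\mu\le10k\,\mathcal E.
\end{equation}

\emph{Step 3. Geodesics of small energy.} We show that
\begin{equation}\label{eq:good}
Y(z)\le1+L(z)-c\,q(z)+C\int_0^5\xi_z^2\,dt\qquad\text{for }z\notin\mathcal B.
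\end{equation}
For such $z$, we have $\widetilde\xi(\varphi_tz)=\xi_z(t)$ for $0\le t\le5$. Take any $\eta\in(0,\frac12]$ with $\eta^2\ge\int_0^5\xi_z^2$, and apply Proposition~\ref{prop:jacobian} with $\theta_0=\pi-\eta$.

We have $|G'|\le1/\sin\theta$ in all cases, and $|G'|\le1$ if $\theta\le\frac\pi2$. Since $\sin\eta\ge\eta/2$, it follows that for $0<\ell\le5$,
$$|P_\ell|\le\frac{3\eta}{\sin\theta}\qquad\text{and}\qquad|P_\ell|\le6.$$
For $\ell\le\pi-\eta$ we have $\theta=\ell$. Taylor's theorem and \eqref{eq:gain} then give
$$
e^{P_\ell-Q_\ell/k}=e^{P_\ell}-e^{P_\ell}\big(1-e^{-Q_\ell/k}\big)
\le1+P_\ell+\frac{C\eta^2}{\sin^2\ell}-c\,q\,\mathbf 1_{[\pi/2,\,3\pi/4]}(\ell).
$$
For these $\ell$ we also have $G'(t)=\sin(\ell-2t)/\sin\ell$. Hence $\int_0^{\pi-\eta}P_\ell\sin^m\ell\,d\ell$ differs from $I_mL(z)$ by at most
$$3\eta\int_{\pi-\eta}^\pi\sin^{m-1}\ell\,d\ell\le3\eta^{m+1}.$$
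For $\pi-\eta<\ell\le5$, the right side of \eqref{eq:jacobian} is at most $e^6\eta^m$. Integrating \eqref{eq:jacobian} in $\ell$, we obtain
$$
I_mY\le I_m(1+L-cq)+C\eta^2I_{m-2}+C\eta^m.
$$
By \eqref{eq:Im}, the last two terms are at most $C\eta^2I_m$. Letting $\eta^2$ decrease to $\int_0^5\xi_z^2$ proves \eqref{eq:good}.

\emph{Step 4. Geodesics of large energy.} Fix $\delta\in(0,\frac12]$, to be chosen below, and now take $\theta_0=\pi-\delta$. Let
$$W_\ell=\exp\Big(\frac{P_\ell}k-\frac{Q_\ell}{2k^2}\Big).$$
This is the function $W$ of Corollary~\ref{cor:flow} for $\zeta=\xi/k$. Since $x^k\le1+kx$ for $x\ge0$,
$$
e^{P_\ell-Q_\ell/k}=e^{-Q_\ell/2k}\,W_\ell^k\le e^{-Q_\ell/2k}+kW_\ell.
$$
By \eqref{eq:Im},
$$\int_0^5\sin^m\theta\,d\ell\le I_m+5\delta^m\le(1+C\delta^2)I_m.$$
Combining these with \eqref{eq:jacobian}, \eqref{eq:gain} and the bound for $|L|$ in \eqref{eq:L}, we find that for every $z$,
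$$
Y\le1+L-\frac q{80}+C\delta^2+4\sqrt k+\frac k{I_m}\int_0^5W_\ell\sin^m\theta\,d\ell.
$$
Integrate over $\mathcal B$, and apply Corollary~\ref{cor:flow} for each $\ell$. In view of \eqref{eq:bad},
\begin{equation}\label{eq:large}
\int_{\mathcal B}Y\,d\mu\le\int_{\mathcal B}\Big(1+L-\frac q{80}\Big)\,d\mu+C\big(\delta^2+\sqrt k+kA(\pi-\delta)\big)\mathcal E.
\end{equation}

\emph{Step 5. Conclusion.} Integrate \eqref{eq:good} over $SN\setminus\mathcal B$ and add \eqref{eq:large}. By \eqref{eq:L}, the terms involving $L$ add up to zero. Together with \eqref{eq:polar} and \eqref{eq:bad}, this gives
$$
\frac{|N|_g}{|\mathbb S^n|}\le1-\Big[c-C\big(\delta^2+\sqrt k+kA(\pi-\delta)\big)\Big]\mathcal E.
$$
Here $c$ and $C$ do not depend on $n$, $k$ or $\delta$. We first choose $\delta$ and then $k_0$ so that the bracket is at least $c/2$ for $k\le k_0$. This proves \eqref{eq:sharp}.
\end{proof}

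\subsection{Examples of large volume}\label{sec:examples}

The warping functions below are of the Grushin type used in \cite{PanWei,Pan}. We close off the singular end with a small spherical cap.

\begin{proposition}\label{prop:example}
Let $n\ge4$ and $k=4n(n+1)$. For $0<\varepsilon\le\frac14$, there are a smooth metric $g$ and a gradient field $X$ on $\mathbb S^n$ with $\Ric_X^k\ge g$ and volume at least $c(n)/\varepsilon$.
\end{proposition}

Theorem~\ref{thm:intro-example} follows by rescaling.

\begin{proof}
Choose a smooth, odd, nondecreasing function $\chi$ with $\chi'\le2$ and $\chi=1$ on $[1,\infty)$. Choose a smooth, concave, nondecreasing function $\alpha$ on $[0,\infty)$ which equals $\sin$ on $[0,1]$ and is constant on $[2,\infty)$. For $0\le r\le\frac\pi2$, put
$$
\rho(r)=12k\varepsilon+\int_0^r\chi(t/\varepsilon)\cos t\,dt,\qquad
\psi=\log\rho,\qquad
f(r)=\varepsilon\alpha(r/\varepsilon),\qquad
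h(r)=\Big(\frac{\rho(\pi/2)}{\rho(r)}\Big)^n\cos r.
$$
Define
$$
g=dr^2+f^2g_{\mathbb S^{n-2}}+h^2g_{\mathbb S^1},\qquad X=-\frac k2\nabla\psi.
$$
At $r=0$, the function $f$ is odd with slope $1$, and $h$ and $\psi$ are even. At $r=\frac\pi2$, the function $h$ is odd with slope $-1$, and $f$ and $\psi$ are even. Thus $g$ and $X$ are smooth on $\mathbb S^n$.

Let $\tau=\chi'(r/\varepsilon)\cos r/(\varepsilon\rho)$. This function is supported in $[0,\varepsilon]$, and $0\le\tau\le1/(6k\varepsilon^2)$. Direct differentiation gives
$$
\psi''=\tau-\psi'\tan r-\psi'^2,\qquad
\frac{h'}h=-\tan r-n\psi',\qquad
-\frac{h''}h=1+n\tau-3n\psi'\tan r-n(n+1)\psi'^2.
$$
The tensor $\Ric_X^k=\Ric-\frac k2\nabla^2\psi-\frac k4d\psi\otimes d\psi$ is diagonal. We estimate its three eigenvalues, using $\psi'\ge0$, $f'\ge0$ and $f''\le0$.

In the radial direction, the terms in $\psi'^2$ cancel by the choice of $k$, and the eigenvalue is
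$$
1-(n-2)\frac{f''}f-\Big(\frac k2-n\Big)\tau+\Big(\frac k2-3n\Big)\psi'\tan r.
$$
This is at least $1$, since $-f''/f=\varepsilon^{-2}$ on the support of $\tau$.

In the direction of $\mathbb S^1$, the eigenvalue is
$$
-\frac{h''}h+(\tan r+n\psi')\Big((n-2)\frac{f'}f+\frac k2\psi'\Big)
\ge1+\Big(\frac k2-3n\Big)\psi'\tan r+n\Big(\frac k2-n-1\Big)\psi'^2\ge1.
$$

In the directions of $\mathbb S^{n-2}$, it is
$$
-\frac{f''}f+(n-3)\frac{1-f'^2}{f^2}+\frac{f'}f\Big(\tan r+n\psi'-\frac k2\psi'\Big)
\ge\frac{1-f'^2}{f^2}-\frac k2\,\frac{f'}f\,\psi'.
$$
The first term on the right equals $\varepsilon^{-2}$ for $r\le\varepsilon$. For $r\ge\varepsilon$ it is at least $\sin^2(1)/(4\varepsilon^2)>1/(6\varepsilon^2)$. Also $f'/f\le1/r$ by concavity, and $\psi'\le r/(6k\varepsilon^2)$ because $\chi(x)\le2x$ for $x\ge0$. So this eigenvalue is at least $1/(12\varepsilon^2)\ge1$.

Finally, $\rho(\pi/2)\ge\frac12$. On $[2\varepsilon,3\varepsilon]$ we have $f\ge\varepsilon\sin1$, $\cos r\ge\frac12$ and $\rho\le(12k+3)\varepsilon$. This region alone therefore has volume at least $c(n)\,\varepsilon\cdot\varepsilon^{n-2}\cdot\varepsilon^{-n}=c(n)/\varepsilon$.
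\end{proof}

\end{document}
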